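\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Characterizing $L_pL_q$ lattices by homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lattices $L_p(L_q)$ with $p/q\notin\{2,3,\dots\}$ are exactly the order continuous Fra\"iss\'e Banach lattices with extremely amenable automorphism group. We also find all Fra\"iss\'e lattices that are an $\ell_p$-sum of two nonzero bands, and hence all those of the form $L_p(Y)$. For each $p<\infty$ there is just one further example, $L_p(\M)$, where $\M$ is the Gurarij M-space.
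\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the homogeneity of $L_p(L_q)$ singles it out among Banach lattices.

Lattices are real, and embeddings are isometric lattice embeddings. The group $\Aut(X)$ of surjective embeddings of $X$ into itself carries the strong operator topology. A \textbf{tuple} is a finite sequence $\mathbf e=(e_1,\dots,e_n)$ of disjoint positive elements, possibly zero. Its \textbf{profile} is the function $a\mapsto\|\sum a_ie_i\|$ on $\R^n_+$. Thus $X$ is approximately ultrahomogeneous (AUH) over its finite dimensional sublattices when any two tuples with the same profile can be brought arbitrarily close by an automorphism.

We use the uniform version of this property, due to Ferenczi, L\'opez-Abad, Mbombo and Todorcevic \cite{FLMT}. Here an infinite dimensional lattice $X$ is called \textbf{Fra\"iss\'e} if:
\begin{itemize}
\item $X$ is the closure of an increasing sequence of finite dimensional sublattices (this is automatic for separable order continuous lattices);
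\item for all $n$ and $\varepsilon>0$ there is $\delta>0$ such that, whenever $n$-tuples $\mathbf e,\mathbf e'$ in the unit ball have profiles within $\delta$ on $[0,1]^n$, some $g\in\Aut(X)$ satisfies $\max_i\|ge_i-e_i'\|<\varepsilon$.
\end{itemize}

It is shown in \cite{FLMT} that $L_q=L_q[0,1]$ is Fra\"iss\'e for $1\le q<\infty$, and that there is a Fra\"iss\'e M-space $\M$, the Gurarij M-space. We put
\[ Y_q=L_q\quad(q<\infty),\qquad Y_\infty=\M. \]
Each group $\Aut(Y_q)$ is \emph{extremely amenable}: all its continuous actions on nonempty compact spaces have fixed points. This is due to Giordano and Pestov \cite{GP} for $q<\infty$, and is in \cite{FLMT} for $\M$. Tursi constructed a universal AUH lattice in \cite{T20}. In \cite{T23} she proved that for finite $p\ne q$, the lattice $L_p(L_q)$ is AUH precisely when $p/q\notin\N$. Earlier, Henson and Raynaud \cite{HR} had shown that the theory of $L_p(L_q)$ is separably categorical, and that it eliminates quantifiers under the same condition. Weaker linear homogeneity properties of these spaces are studied in \cite{CRD}.

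These results concern given examples. Whether the known examples are the only ones is, for Banach spaces, an open problem of \cite{FLMT}; see also \cite{RF}. We answer the lattice question for two large classes.

Section \ref{s:pre} collects general facts about Fra\"iss\'e lattices. In Section \ref{s:pos} we show that $L_p(Y_q)$ is Fra\"iss\'e, with extremely amenable automorphism group, whenever
\begin{equation}\label{range}
1\le p<\infty,\qquad 1\le q\le\infty,\qquad p/q\notin\{2,3,\dots\}.
\end{equation}
This contains the positive theorem of \cite{T23}. For finite $q$ the Fra\"iss\'e property can also be deduced from \cite{HR}; the endpoint $L_p(\M)$ appears to be new. Section \ref{s:fail} constructs the signed measures needed for the converses.

In Section \ref{s:dec} we prove that every Fra\"iss\'e lattice which is an $\ell_p$-sum of two nonzero bands is one of these $L_p(Y_q)$ (Theorem \ref{t:dec}). This decides the Fra\"iss\'e property of $L_p(Y)$ for an arbitrary fibre $Y$.

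Section \ref{s:oc} contains the main result, Theorem \ref{t:main}, in which no decomposition is assumed. An order continuous Fra\"iss\'e lattice $X$ is some $L_p(L_q)$ as soon as $\Aut(X)$ is extremely amenable, or merely $X\oplus_pX$ embeds in $X$ for some $p<\infty$. We have not been able to decide whether order continuity alone suffices.

\section{Preliminaries}\label{s:pre}

We write $\N=\{1,2,\dots\}$ and $p/\infty=0$. The span of a tuple $\mathbf e$ is $\langle\mathbf e\rangle$. For a tuple $(x,y)$, the notation $x\perp_py$ means that $\|ax+by\|^p=a^p\|x\|^p+b^p\|y\|^p$ for all $a,b\ge0$. The \emph{age} $\K$ of $X$ is the class of finite dimensional lattices that embed in $X$. For convexity, concavity and order continuity we refer to \cite{LT}.

If positive elements $u_i$ approximate the entries of a tuple, then the elements $(u_i-\sum_{j\ne i}u_j)^+$ form a tuple approximating it. So tuples in the closure of a sublattice are limits of tuples in that sublattice, and tuples in an ultrapower lift to tuples. The next lemma is standard Fra\"iss\'e theory \cite{BY,FLMT}.

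\begin{lemma}\label{l:basic}
Let $X$ be Fra\"iss\'e with age $\K$.
\begin{enumerate}
\item $\K$ is closed: a pointwise limit of profiles in $X$ is a profile in $X$.
\item The closure of an increasing sequence of members of $\K$ embeds in $X$. Any Fra\"iss\'e lattice with age $\K$ is isometric to $X$.
\item Let $F,G\in\K$ have a common sublattice $E$ containing a strong unit $u$ of $G$. Then some $H\in\K$ contains copies of $F$ and $G$ that agree on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to a subsequence and apply automorphisms to make the tuples a Cauchy sequence. For (2), adjust embeddings of the successive members by automorphisms so that each extends the preceding one up to $2^{-k}$, and take the limit. Doing this back and forth gives the second assertion.

For (3), homogeneity gives copies of $F$ and $G$ in an ultrapower of $X$ that agree on $E$. Each of their atoms is disjoint from $u$ or is a multiple of a component of $u$. They therefore generate a finite dimensional sublattice, which lies in $\K$ by (1).
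\end{proof}

In particular, if $\K$ is closed under $\ell_p$-sums, then $L_p(\Omega;F)$ embeds in $X$ for every $F\in\K$ and every standard finite measure space $\Omega$.

We need Krivine's theorem in the following form \cite{Kr,Sch}. For an infinite dimensional Banach lattice $Y$, let $\sigma=\sup\{t:Y\text{ is $t$-convex}\}$ and $\kappa=\inf\{t:Y\text{ is $t$-concave}\}$. Then $1\le\sigma\le\kappa\le\infty$, and the profiles of the unit vector bases of $\ell_\sigma^n$ and $\ell_\kappa^n$ are limits of profiles in $Y$, for every $n$.

The proof of the next lemma adapts the familiar observation that an almost transitive norm inherits the good properties of its invariant renormings.

\begin{lemma}\label{l:indices}
Let $\E$ be a closed class of finite dimensional lattices which is stable under passing to sublattices and has a two dimensional member. Suppose that:
\begin{itemize}
\item[(S)] if $F,G\in\E$, $x\in F_+$, and $y$ is a strong unit of $G$ with $\|y\|=\|x\|$, then some $H\in\E$ contains copies of $F$ and $G$ in which $x=y$.
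\end{itemize}
Then there are $1\le\sigma\le\kappa\le\infty$ such that $\E$ contains all $\ell_\sigma^n$ and $\ell_\kappa^n$, and every member of $\E$ is $\sigma$-convex and $\kappa$-concave with constant one.
\end{lemma}

\begin{proof}
By (S), there is an increasing sequence in $\E$, of unbounded dimension, whose sublattices are dense in $\E$. Let $\sigma,\kappa$ be the indices of its completion. Krivine's theorem gives $\ell_\sigma^n,\ell_\kappa^n\in\E$.

Fix $1\le t<\sigma$. Let $\gamma>0$ be the infimum of $\sum_j\|y_j\|^t/\|(\sum_jy_j^t)^{1/t}\|^t$ over finite families of positive elements in members of $\E$. Take nonzero $x_1,\dots,x_m\in F_+$, with $F\in\E$. Applying (S) $m$ times, enlarge $F$ so that $x_i=(\sum_jy_{ij}^t)^{1/t}$ with $\sum_j\|y_{ij}\|^t\le(\gamma+\varepsilon)\|x_i\|^t$. Then
\[ \gamma\Big\|\Big(\sum_ix_i^t\Big)^{1/t}\Big\|^t\le\sum_{i,j}\|y_{ij}\|^t\le(\gamma+\varepsilon)\sum_i\|x_i\|^t. \]
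So the $t$-convexity constant is one. Let $t\to\sigma$. For concavity, use $t>\kappa$ and the supremum of the same ratios.
\end{proof}

By Lemma \ref{l:basic}, this applies to the age of any Fra\"iss\'e lattice.

\section{Homogeneity of $L_p(L_q)$ and $L_p(\M)$}\label{s:pos}

As in Lusky's work on $L_p$ \cite{Lu} and in \cite{T23}, the starting point is an equimeasurability principle. For finite $q$ it is found in \cite{HR,T23}. For $q=\infty$ it is the uniqueness of the spectral measure of a max-stable law \cite{HaR}. We include the short proofs. Write $wa=(w_ia_i)_i$ and $S=\{w\in\R^n_+:\|w\|_q=1\}$.

\begin{lemma}\label{l:equi}
If $p/q\notin\N$, a finite measure $\mu$ on $S$ is determined by the function $a\mapsto\int\|wa\|_q^p\,d\mu(w)$ on $\R^n_+$.
\end{lemma}

\begin{proof}
For $q<\infty$, put $a_i^q=1+t_i$. The Taylor coefficients of $\int(1+\sum t_iw_i^q)^{p/q}d\mu$ at $t=0$ are nonzero multiples of the moments of $(w_i^q)_i$, which determine $\mu$.

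For $q=\infty$, let $\nu$ be the image of $\mu\otimes dt$ on $S\times(0,\infty)$ under $(w,t)\mapsto t^{-1/p}w$. The given function is the $\nu$-measure of $\{z:\|za\|_\infty>1\}$. These sets are stable under finite unions and generate the Borel sets of $\R^n_+\setminus\{0\}$, so they determine $\nu$. Finally, $\mu(B)=\nu\{z:\|z\|_\infty>1,\ z/\|z\|_\infty\in B\}$.
\end{proof}

\begin{theorem}\label{t:pos}
Under \eqref{range}, the lattice $X=L_p(Y_q)$ is Fra\"iss\'e and $\Aut(X)$ is extremely amenable.
\end{theorem}

\begin{proof}
For $p=q$ we have $X=L_p$, so assume $p/q\notin\N$. Dyadic simple functions supply the increasing sequence of sublattices. Let $A$ be the group of maps $T\otimes\mathrm{id}$ with $T\in\Aut(L_p)$. Let $H$ be the group of maps $f\mapsto\sum_j\one_{B_j}g_jf$, where $(B_j)$ is a finite partition of $[0,1]$ and $g_j\in\Aut(Y_q)$.

By compactness, it suffices to consider two sequences of tuples whose profiles have the same nonzero limit, and to bring their terms asymptotically together by elements of $HA$. After rescaling and perturbing, we may assume that each term $\mathbf e$ consists of simple functions, and that $h(t)=\|\sum_ie_i(t)\|$ is strictly positive with $\|h\|_p=1$. Let $\mu$ be the distribution of $w(t)=(\|e_i(t)\|/h(t))_i\in S$ under $h^p\,dt$. The $p$th power of the profile of $\mathbf e$ is $\int\|wa\|_q^p\,d\mu$. By Lemma \ref{l:equi} and weak compactness, the two sequences of measures have the same weak limit.

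Fix $\varepsilon>0$, and take $\delta$ from the Fra\"iss\'e property of $Y_q$. For sufficiently late terms $\mathbf e,\mathbf e'$, a coupling of their measures gives finite partitions $(B_j),(B_j')$ such that:
\begin{itemize}
\item $\mathbf e$ is constant on $B_j$, $\mathbf e'$ is constant on $B_j'$, and $\int_{B_j}h^p=\int_{B_j'}h'^p>0$;
\item apart from indices of total mass less than $\varepsilon^p$, the values of $w$ on $B_j$ and of $w'$ on $B_j'$ are within $\delta$ in $\ell_1^n$.
\end{itemize}
Choose $T\in\Aut(L_p)$ with $T(h\one_{B_j})=h'\one_{B_j'}$. For each good index, choose $g_j$ taking the value of $\mathbf e/h$ on $B_j$ to within $\varepsilon$ of the value of $\mathbf e'/h'$ on $B_j'$. The resulting element of $HA$ takes $\mathbf e$ to within $3\varepsilon$ of $\mathbf e'$.

This also shows that $HA$ is dense in $\Aut(X)$. Let $\Aut(X)$ act continuously on a nonempty compact space. The group $H$ is a directed union of continuous images of finite powers of $\Aut(Y_q)$, so its fixed points form a nonempty compact set. The group $A$ normalizes $H$ and is a continuous image of $\Aut(L_p)$, so it fixes a point of this set. By density, $\Aut(X)$ fixes that point.
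\end{proof}

\section{Failure of equimeasurability}\label{s:fail}

Counterexamples to equimeasurability come from signed measures with vanishing moments \cite{Ru,T23}. We shall prescribe such measures through their Laplace transforms.

\begin{lemma}\label{l:laplace}
Let $Q$ be a real quadratic polynomial on $\R^d$ with positive definite leading part. There is a real continuous function $\rho$ on $(0,\infty)^d$ with Laplace transform $\widehat\rho(\lambda)=e^{-Q(\log\lambda)}$ such that $|\rho(u)|\le C_\gamma\prod_ju_j^{\gamma_j}$ for every $\gamma\in\R^d$.
\end{lemma}

\begin{proof}
The entire function $K(z)=(2\pi)^{-d}\int e^{z\cdot\xi-Q(\xi)}d\xi$ has Gaussian decay in $\operatorname{Im}z$, locally uniformly in $\operatorname{Re}z$. Fourier inversion gives $e^{-Q(\log\lambda)}=\int K(\gamma+it)\prod_j\lambda_j^{-\gamma_j-it_j}\,dt$. Set
\[ \rho(u)=\int_{\R^d}K(\gamma+it)\prod_j\frac{u_j^{\gamma_j+it_j-1}}{\Gamma(\gamma_j+it_j)}\,dt. \]
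Since $1/\Gamma$ is entire and grows at most exponentially in vertical strips, the integral converges and is independent of $\gamma$. This gives the bounds. It is real by conjugation symmetry. For $\gamma>0$, Fubini's theorem gives the Laplace transform.
\end{proof}

The first application is a function which is a signed mixture of $\ell_q$-norms for many different $q$.

\begin{lemma}\label{l:two}
Let $1\le p<\infty$, $1\le q\le\infty$ and $p/q\notin\N$. There is a signed measure $\mu_q$ on $(0,\infty)^2$ with $\int(u+v)^p\,d|\mu_q|<\infty$ and
\[ \int\|(ua,vb)\|_q^p\,d\mu_q(u,v)=(ab)^{p/2}e^{-\log^2(a/b)}\qquad(a,b>0). \]
\end{lemma}

\begin{proof}
Suppose $q<\infty$ and put $\beta=p/q$. Take $\rho$ with
\[ \widehat\rho(\lambda_1,\lambda_2)=\exp\big(-q^{-2}\log^2(\lambda_1/\lambda_2)-\log^2(\lambda_1\lambda_2)\big). \]
For $A,B>0$, the function $t\mapsto\widehat\rho(tA,tB)$ vanishes to infinite order at $0$. So all moments of $uA+vB$ under $\rho$ vanish. Let $P$ be the Taylor polynomial of $e^{-s}$ of degree $\lfloor\beta\rfloor$. From $s^\beta=\Gamma(-\beta)^{-1}\int_0^\infty(e^{-ts}-P(ts))t^{-\beta-1}dt$ we get
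\[ \int(uA+vB)^\beta\rho\,du\,dv=\frac1{\Gamma(-\beta)}\int_0^\infty\widehat\rho(tA,tB)\frac{dt}{t^{\beta+1}}
=C(AB)^{\beta/2}e^{-q^{-2}\log^2(A/B)}, \]
with $C\ne0$. Put $A=a^q$ and $B=b^q$, and change variables.

For $q=\infty$, write the required function as $b^p\psi(a^p/b^p)$. The function $\psi$ and its derivatives decay faster than every power at $0$ and at $\infty$. Hence $b^p\psi(a^p/b^p)=\int_0^\infty\max(a^p,cb^p)\psi''(c)\,dc$.
\end{proof}

The second application will let us transfer a vector from one entry of a tuple to another without changing the profile.

\begin{lemma}\label{l:move}
Let $\beta>0$. There are signed measures $M_1,M_2$ on $(0,\infty)^2$ and $m$ on $(0,\infty)$, with finite absolute moments of all orders, such that $m$ has total mass one and the following hold for every continuous $h$ on $[0,\infty)$ of polynomial growth.
\begin{enumerate}
\item $\int h(u+\tau v)\,dM_1=\tau^\beta\int h(u/\tau+v)\,dM_2$ for all $\tau>0$.
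\item If $\int h(u+\tau v)\,dM_1=0$ for all $\tau>0$, then $\int h(t\eta)\,dm(t)=h(0)$ for all $\eta\ge0$.
\end{enumerate}
The positive and negative parts of $M_1$ are both nonzero.
\end{lemma}

\begin{proof}
Use Lemma \ref{l:laplace} with
\[ \widehat M_1(\lambda_1,\lambda_2)=e^{-\log^2\lambda_1-\log^2\lambda_2},\qquad
\widehat M_2(\lambda_1,\lambda_2)=(\lambda_1/\lambda_2)^\beta\,\widehat M_1(\lambda_2,\lambda_2^2/\lambda_1). \]
The measure $M_1$ is nonzero and has total mass zero. We have $\widehat M_1(\lambda,\tau\lambda)=\tau^\beta\widehat M_2(\lambda/\tau,\lambda)$, so (1) follows from uniqueness of Laplace transforms.

Take $\rho$ on $(0,\infty)$ with $\widehat\rho(\lambda)=e^{-2\log^2\lambda}$. Since $\widehat M_1(\lambda,\tau\lambda)=e^{-(\log^2\tau)/2}\,\widehat\rho(\sqrt\tau\lambda)$, the hypothesis of (2) says that $\int h(t\eta)\rho(t)\,dt=0$ for all $\eta>0$.

Let $R(t)=\int_0^t\rho$. As $\int_0^\infty\rho=0$, the function $R$ decays faster than every power at $0$ and at $\infty$. Moreover,
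\[ C=\int_0^\infty R(t)\frac{dt}t=\int_0^\infty\widehat\rho(\lambda)\frac{d\lambda}\lambda>0. \]
Put $dm=C^{-1}R(t)\,dt/t$. The derivative in $\eta$ of
\[ \int h(t\eta)\,dm(t)=C^{-1}\int h(t)R(t/\eta)\frac{dt}t \]
is $-C^{-1}\eta^{-2}\int h(t)\rho(t/\eta)\,dt=0$. Let $\eta\to0$ to identify the constant.
\end{proof}

\section{Fra\"iss\'e lattices with an $\ell_p$-decomposition}\label{s:dec}

Let $X$ be Fra\"iss\'e and $1\le p<\infty$. Call a lattice seminorm on $X$ \emph{admissible} if the profile it assigns to each tuple is the profile of some tuple in $X$. We say that $X$ is \textbf{$p$-split} if its age is closed under $\ell_p$-sums and the following holds:
\begin{itemize}
\item[(D)] whenever $x\perp_py$, there are admissible seminorms $N_1,N_2$ with $\|\cdot\|^p=N_1^p+N_2^p$ and $N_1(y)=N_2(x)=0$.
\end{itemize}
We shall recover the fibre of such a lattice from the extreme rays of a cone.

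\begin{proposition}\label{p:split}
A $p$-split Fra\"iss\'e lattice $X$ is isometric to $L_p(Y_q)$ for some $q$ satisfying \eqref{range}.
\end{proposition}

\begin{proof}
Let $\mathcal C_n$ be the set of $p$th powers of profiles of $n$-tuples in $X$. It is a convex cone, and its base $\{f:f(1,\dots,1)=1\}$ is compact in $C([0,1]^n)$. Every sum $f_1+f_2$ in $\mathcal C_n$ is \emph{realized} by a tuple $\mathbf x+\mathbf y$, where $\mathbf x,\mathbf y$ represent $f_1,f_2$ and span $\langle\mathbf x\rangle\oplus_p\langle\mathbf y\rangle$.

\emph{Step 1: each element of $\mathcal C_n$ is the integral of a unique measure on the extreme points of the base.}
By (D), if $x\perp_py$, then $\|u+v\|^p=\|u\|^p+\|v\|^p$ for all $u,v$ in the ideals generated by $x,y$, respectively. Suppose $f_1+f_2=f_1'+f_2'$. By Lemma \ref{l:basic}(3), we can realize both sums with $\mathbf x+\mathbf y=\mathbf x'+\mathbf y'$. The four tuples $\mathbf x\wedge\mathbf x'$, $\mathbf x\wedge\mathbf y'$, $\mathbf y\wedge\mathbf x'$, $\mathbf y\wedge\mathbf y'$ then give $f_{ij}\in\mathcal C_n$ with $f_i=f_{i1}+f_{i2}$ and $f_j'=f_{1j}+f_{2j}$.

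Thus $\mathcal C_n$ has the Riesz decomposition property. In the order of the cone, the common lower bounds of two elements form a compact directed set, so $\mathcal C_n$ is a lattice. The Choquet--Meyer theorem \cite[Section 10]{Ph} gives the claim.

Call a tuple \emph{pure} if its function in $\mathcal C_n$ is zero or spans an extreme ray. Let $\E$ be the class of spans of pure tuples.

\emph{Step 2: $\E$ is closed and stable under passing to sublattices.}
Let $\mathbf d^k$ be a tuple in the span of a pure tuple $\mathbf e^k$, and suppose that the functions of the $\mathbf d^k$ converge to $f=f_1+f_2$. Realize this sum by $\mathbf x+\mathbf y$, and take $N_1,N_2$ from (D) for $\sum x_i\perp_p\sum y_i$. After applying automorphisms, we may assume that $\mathbf d^k\to\mathbf x+\mathbf y$. By purity, $N_1^p=\lambda_k\|\cdot\|^p$ on $\langle\mathbf e^k\rangle$, with $0\le\lambda_k\le1$. Passing to a subsequence gives $f_1=(\lim\lambda_k)f$, as required.

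\emph{Step 3: $\E$ satisfies} (S).
Given $F,G,x,y$ as in (S), take an amalgam $H$ in the age of $X$. Represent the $p$th power of its norm as $\int f\,d\mu(f)$, with $\mu$ carried by extreme points. Since $F$ and $G$ are pure, almost every $f$ restricts on each of them to a multiple of $\|\cdot\|^p$. The two multiples agree because $x=y$, and their integral is one. Choose $f$ for which the multiple $\lambda$ is positive. Then $H$ with the seminorm $(f/\lambda)^{1/p}$, modulo its null atoms, is the required member of $\E$.

\emph{Step 4: identification.}
If $\E$ has no two dimensional member, Step 1 shows that $X$ has the age of $L_p=L_p(L_p)$. Otherwise, let $\sigma\le\kappa$ be given by Lemma \ref{l:indices}. For $q\in\{\sigma,\kappa\}$, the functions $\|(a,cb)\|_q^p$, $c>0$, span distinct extreme rays of $\mathcal C_2$. By Step 1 they are linearly independent. This rules out $p/q\in\N$, since they would then lie in a finite dimensional space.

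If $\sigma\ne\kappa$, these two families of rays are disjoint. By Lemma \ref{l:two}, $\mu_\sigma-\mu_\kappa$ then induces a nonzero signed measure on the extreme points with integral zero. This contradicts Step 1.

So $\sigma=\kappa=q$, and $\E$ consists of the lattices $\ell_q^n$. Consequently $\mathcal C_n$ consists of all functions $\int\|wa\|_q^p\,d\mu(w)$. The same is true for $L_p(Y_q)$, which is Fra\"iss\'e by Theorem \ref{t:pos}. Apply Lemma \ref{l:basic}(2).
\end{proof}

\begin{theorem}\label{t:dec}
Let $1\le p<\infty$, and let $X=X_1\oplus_pX_2$ with $X_1,X_2$ nonzero Banach lattices; for instance, let $X=L_p(Y)$ for any nonzero Banach lattice $Y$. Then $X$ is Fra\"iss\'e if and only if it is lattice isometric to $L_p(\M)$, or to $L_p(L_q)$ with $1\le q<\infty$ and $p/q\notin\{2,3,\dots\}$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{t:pos}. For the other, let $P_1,P_2$ be the band projections. Given $F$ in the age, move a copy of $F$ so that a strong unit of it is close to a positive element of $X_i$. Then $P_i$ moves the atoms of this copy only slightly. Since the age is closed, it is therefore closed under $\ell_p$-sums.

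Given $x\perp_py$, choose automorphisms $g_k$ such that $g_kx$ converges to an element of $X_1$ and $g_ky$ to an element of $X_2$. The seminorms $N_i(u)=\lim_k\|P_ig_ku\|$, with limits along a free ultrafilter, satisfy (D). Now apply Proposition \ref{p:split}.
\end{proof}

\section{Order continuous Fra\"iss\'e lattices}\label{s:oc}

An order continuous Fra\"iss\'e lattice has upper index $\kappa<\infty$. Otherwise its age would contain every $\ell_\infty^n$, and Lemma \ref{l:basic}(2) would embed the lattice $c$ of convergent sequences, which is not order continuous.

Until Theorem \ref{t:main}, we assume that $X$ is order continuous and Fra\"iss\'e, that its indices are $\sigma=1<\kappa<\infty$, and that its age $\K$ is closed under $\ell_p$-sums. Then $1\le p\le\kappa$, and our goal is (D). Since $X$ is $\kappa$-concave with constant one, its norm is strictly monotone and $\|u^{1/\kappa}\|^\kappa$ is a concave function of $u\ge0$.

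For $y\in X_+$, define a lattice seminorm on the band $y^\perp$ by
\[ c_y(w)=\lim_{t\downarrow0}\frac{\|y+t|w|\,\|-\|y\|}t=\inf_{t>0}\frac{\|y+t|w|\,\|-\|y\|}t\le\|w\|. \]
By order continuity, its kernel is a projection band. So each positive $x\in y^\perp$ splits as $x=x^0+x^1$, with $x^0$ in the kernel and $x^1$ disjoint from it. We say that $x$ is \emph{null} over $y$ if $x=x^0$, and \emph{faithful} over $y$ if $x=x^1$. The key point is that this splitting is determined by the profile.

\begin{lemma}\label{l:canon}
If the tuples $(x,y,\mathbf e)$ and $(x',y',\mathbf e')$ have the same profile, then so do $(x^0,x^1,y,\mathbf e)$ and $(x'^0,x'^1,y',\mathbf e')$.
\end{lemma}

\begin{proof}
Take automorphisms with $g_k(x',y',\mathbf e')\to(x,y,\mathbf e)$. It suffices to show that $g_kx'^0\to x^0$. Put $w_k=g_kx'^0\wedge x^1$. For each $t>0$,
\[ \limsup_kc_y(w_k)\le\frac{\|y'+tx'^0\|-\|y'\|}t, \]
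so $c_y(w_k)\to0$.

We claim that $\|w_k\|\to0$. Every subsequence has a further subsequence with $\sum c_y(w_k)<\infty$. Along it, order continuity shows that $\sup_{k\ge l}w_k$ decreases in norm, as $l\to\infty$, to some $w\in[0,x^1]$ with $c_y(w)=0$. Hence $w=0$, which proves the claim.

Since $g_kx'\to x^0+x^1$, it follows that $(g_kx'^0-x^0)^+\to0$. The same argument for $g_k^{-1}$ gives $(x^0-g_kx'^0)^+\to0$.
\end{proof}

In particular, being null or faithful depends only on the profile of $(x,y)$. The next lemma identifies the splitting in the examples we need.

\begin{lemma}\label{l:mix}
\leavevmode
\begin{enumerate}
\item Let $y,y'\in X_+$ satisfy $\|y\|=\|y'\|=\|(y+y')/2\|>0$. Every positive $x\in y^\perp$ in the band generated by $y'$ is faithful over $y$.
\end{enumerate}
Next, let $F\in\K$, embed $L_p(\Omega;F)$ in $X$, and let $(\bar x,\bar y)$ be a tuple in $L_p(\Omega;F)$ with $\bar y\ne0$.
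\begin{enumerate}
\setcounter{enumi}{1}
\item Suppose that, for almost every $\omega$, either $\bar x(\omega)$ is null over $\bar y(\omega)$, or $p>1$ and $\bar y(\omega)=0$. Then $\bar x$ is null over $\bar y$.
\item Let $p\in\{1,\kappa\}$, and let $x\in F$ be faithful over $0\ne y\in F$. Suppose that $\bar x=\one_Bx$, and that $\bar y=vy$ on $B$ for a function $v>0$. Then $\bar x$ is faithful over $\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi$ be a positive functional of norm one that norms $(y+y')/2$. It norms $y$, so $c_y\ge\phi$ on the positive elements of $y^\perp$. By strict monotonicity, $\phi(w)>0$ whenever $0<w\le y'/2$. The assertion follows.

(2) By dominated convergence, $\|\bar y+t\bar x\|^p-\|\bar y\|^p=o(t)$.

(3) We may assume that $B$ has positive measure. Put $y_B=\one_B\bar y$. The profile of $(v\bar x,y_B)$ is proportional to that of $(x,y)$, and $v\bar x$ generates the same band as $\bar x$. So $\bar x$ is faithful over $y_B$. Let $w$ be the null component of $\bar x$ over $\bar y$. It remains to show that $c_{y_B}(w)=0$.

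If $p=\kappa$, this follows from the lower $\kappa$-estimate, which gives
\[ \|\bar y+tw\|^\kappa-\|\bar y\|^\kappa\ge\|y_B+tw\|^\kappa-\|y_B\|^\kappa. \]

If $p=1$, write $c=c_{y_B}$. The $\ell_1$-sum structure and the triangle inequality give
\[ c(\bar x)=c_{\bar y}(\bar x)=c_{\bar y}(\bar x-w)\le c(\bar x-w). \]
For $0<\lambda<1$, concavity gives
\[ \|y_B+t\bar x\|^\kappa\ge\lambda\|y_B+t\lambda^{-1/\kappa}w\|^\kappa+(1-\lambda)\|y_B+t(1-\lambda)^{-1/\kappa}(\bar x-w)\|^\kappa. \]
Differentiating at $t=0$, we obtain
\[ c(\bar x)\ge\lambda^{1-1/\kappa}c(w)+(1-\lambda)^{1-1/\kappa}c(\bar x-w). \]
Thus $\lambda^{1-1/\kappa}c(w)=O(\lambda)$ as $\lambda\to0$, and $c(w)=0$.
\end{proof}

For $y\ne0$, part (1) shows that $x$ is faithful over $y$ when $x\perp_1y$. Clearly $x$ is null over $y$ when $x\perp_\kappa y$.

\begin{lemma}\label{l:ends}
Either $p=1$ or $p=\kappa$.
\end{lemma}

\begin{proof}
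Suppose $1<p<\kappa$. There are signed measures $\nu,\nu'$ with
\[ \int(ua+vb)^p\,d\nu=\int\|(ua,vb)\|_\kappa^p\,d\nu'=g(a,b), \]
where $\nu$ is carried by $(0,\infty)^2$, $g\ne0$ and $g(0,b)=0$. For $p\notin\N$, use Lemma \ref{l:two}. For $p\in\N$, take $g=a^p$, $\nu'=\delta_{(1,0)}$, and a suitable finitely supported $\nu$. In both cases $\nu^+$ and $\nu^-$ are nonzero.

Embed the two lattices $L_p(\nu^\pm;\ell_1^2)\oplus_pL_p(\nu'^\mp;\ell_\kappa^2)$ in $X$. In each, let $x=(u,0)$ and $y=(0,v)$ on both summands. The two pairs $(x,y)$ have the same profile.

The part of $x$ in the second summand is null over $y$, by Lemma \ref{l:mix}(2). The part in the first summand is faithful, by Lemma \ref{l:mix}(1): obtain $y'$ from $y$ by replacing $(0,v)$ with $(v,0)$ on that summand. Lemma \ref{l:canon} now gives $g(a_1,b)=g(a_0,b)$ for all $a_0,a_1,b$. So $g=0$, a contradiction.
\end{proof}

Define $q$ by $\{p,q\}=\{1,\kappa\}$. If $p=\kappa$, we say \emph{outer} for null and \emph{inner} for faithful. If $p=1$, we reverse these names. In both cases, for $y\ne0$, the vector $x$ is outer over $y$ when $x\perp_py$, and inner when $x\perp_qy$.

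\begin{lemma}\label{l:stab}
Let $x_0\perp_pz_0$. There are an embedding $J:X\to X$ and a copy $L\subset X$ of $L_q$, disjoint from $J(X)$, such that for positive unit vectors $y\in L$:
\begin{enumerate}
\item $Jx_0\perp_py$ and $Jz_0\perp_qy$;
\item for $w\in X_+$, the profile of $(Jw,y)$ is independent of $y$;
\item for $w\in X_+$, the null component of $Jw$ over $y$ is independent of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of lattice norms on $X\oplus L_q$ which extend the norms of both summands, have all their finite dimensional sublattices in $\K$, and satisfy $x_0\perp_py$ and $z_0\perp_qy$ for all positive $y\in L_q$. It is compact in the pointwise topology, and $\Aut(L_q)$ acts continuously on it.

To see that $\Sigma\ne\emptyset$, let $j$ embed $\R x_0\oplus_p(\R z_0\oplus_qL_q)$ in $X$. Take automorphisms with $g_k(x_0,z_0)\to(jx_0,jz_0)$, and embeddings $\iota_l:L_q\to L_q$ with disjoint ranges. By order continuity, $|g_kw|\wedge|j\iota_ly|\to0$ as $l\to\infty$. Hence the iterated ultralimit $\lim_k\lim_l\|g_kw+j\iota_ly\|$ defines an element of $\Sigma$.

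By extreme amenability, some norm in $\Sigma$ is fixed by $\Aut(L_q)$. Orbits are dense in the positive unit sphere of $L_q$, so this norm depends on $y$ only through $\|y\|$. Embedding the resulting lattice in $X$ gives (1) and (2).

For (3), take positive unit vectors $y,y'\in L$, and put $y''=((y^q+y'^q)/2)^{1/q}$, also a unit vector. On the band generated by $Jw$, convexity gives $c_{y''}\le c_y$ if $q=1$, and concavity gives $c_{y''}\ge c_y/2$ if $q=\kappa$. So the null components of $Jw$ over $y$ and over $y''$ are comparable. They have the same norm by (2) and Lemma \ref{l:canon}, and so are equal by strict monotonicity. The same applies to $y'$.
\end{proof}

\begin{proposition}\label{p:oc}
The lattice $X$ is $p$-split.
\end{proposition}

\begin{proof}
Given $x_0\perp_pz_0$, take $J$ and $L$ from Lemma \ref{l:stab}. Let $N_1(w)$ and $N_2(w)$ be the norms of the outer and inner components of $J|w|$ over $L$. These seminorms are admissible, and $N_1(z_0)=N_2(x_0)=0$. Fix $w\in X_+$, and let $x$ and $z$ be the outer and inner components of $Jw$. We must prove that
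\begin{equation}\label{goal}
\|x+z\|^p=\|x\|^p+\|z\|^p.
\end{equation}

By Lemmas \ref{l:canon} and \ref{l:stab}, the function
\[ \theta(\xi,\zeta,\eta)=\|\xi^{1/q}x+\zeta^{1/q}z+\eta^{1/q}y\|^p\qquad(\xi,\zeta,\eta\ge0) \]
does not depend on the positive unit vector $y\in L$. It is homogeneous of degree $\beta=p/q$. Take $M_1,M_2,m$ from Lemma \ref{l:move}. Choose disjoint positive unit vectors $y_1,y_2\in L$, and put $F=\langle x,z,y_1,y_2\rangle$. We compare two pairs of embeddings in turn.

\emph{First comparison.}
Let $\Omega$ be the disjoint union of two copies $\Omega_1,\Omega_2$ of $(0,\infty)^2$. Give them the measures $M_1^+,M_2^-$ in one case, and $M_1^-,M_2^+$ in the other. In each case embed $L_p(\Omega;F)$ in $X$, and put
\[ e_1=\one_{\Omega_1}(x+z)+u^{1/q}y_1,\qquad e_2=\one_{\Omega_2}(x+z)+v^{1/q}y_2. \]
Then
\[ \|e_1+\tau^{1/q}e_2\|^p=\int\theta(1,1,u+\tau v)\,dM_1^\pm+\int\theta(\tau,\tau,u+\tau v)\,dM_2^\mp. \]
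Since $\theta(\tau,\tau,u+\tau v)=\tau^\beta\theta(1,1,u/\tau+v)$, Lemma \ref{l:move}(1) shows that the profile of $(e_1,e_2)$ is the same in both cases.

By Lemma \ref{l:mix}(2) and (3), the vector $\one_{\Omega_1}x$ is outer over $e_2$ and $\one_{\Omega_1}z$ is inner. The vector $u^{1/q}y_1$ is inner as well. For $q=1$, this follows from Lemma \ref{l:mix}(1) with $y'=\one_{\Omega_2}(x+z)+vy_1$. For $q=\kappa$, it follows from Lemma \ref{l:mix}(2): adding $tu^{1/q}y_1$ to $e_2$ changes its norm at each point of $\Omega$ by $O(t^q)$.

So the outer component of $e_1$ is exactly $\one_{\Omega_1}x$. By Lemma \ref{l:canon}, we may multiply it by $\xi^{1/q}$ and retain equality of the norms:
\[ \int\theta(\xi,1,u+\tau v)\,dM_1=\int\theta(\tau,\tau,u+\tau v)\,dM_2\qquad(\xi\ge0,\ \tau>0). \]
The right side does not involve $\xi$. Hence Lemma \ref{l:move}(2) applies to $h=\theta(\xi,1,\cdot)-\theta(0,1,\cdot)$. By homogeneity and continuity, for all $\xi,\zeta,\eta\ge0$,
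\begin{equation}\label{mean}
\int\big[\theta(\xi,\zeta,t\eta)-\theta(0,\zeta,t\eta)\big]\,dm(t)=\theta(\xi,\zeta,0)-\theta(0,\zeta,0).
\end{equation}

\emph{Second comparison.}
Now let $\Omega=\Omega_+\sqcup\Omega_-\sqcup\{*\}$, where $\Omega_\pm=(0,\infty)$ carries $m^\pm$ and the point $*$ has mass one. Embed $L_p(\Omega;F)$ in $X$, and put
\[ \bar z=\one_\Omega z,\quad\bar y=\one_{\Omega_+\cup\Omega_-}t^{1/q}y_1,\quad\bar x=\one_{\Omega_+}x,\quad\bar x'=\one_{\Omega_-\cup\{*\}}x. \]
Identity \eqref{mean} says exactly that $(\bar z,\bar y,\bar x)$ and $(\bar z,\bar y,\bar x')$ have the same profile.

The vector $\one_{\{*\}}z$ is outer over $\bar y$, since $\one_{\{*\}}z\perp_p\bar y$. The rest of $\bar z$ is inner, by Lemma \ref{l:mix}(2) or (3). Lemma \ref{l:canon} therefore gives $\|\one_{\{*\}}z+\bar x\|=\|\one_{\{*\}}z+\bar x'\|$, that is,
\[ \|z\|^p+m^+(\Omega_+)\|x\|^p=\|x+z\|^p+m^-(\Omega_-)\|x\|^p. \]
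As $m$ has total mass one, this is \eqref{goal}.
\end{proof}

We now drop the standing assumptions of this section.

\begin{theorem}\label{t:main}
For an order continuous Fra\"iss\'e lattice $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is lattice isometric to $L_p(L_q)$ for some $1\le p,q<\infty$ with $p/q\notin\{2,3,\dots\}$.
\item $\Aut(X)$ is extremely amenable.
\item $X\oplus_pX$ embeds in $X$ for some $1\le p<\infty$.
\end{enumerate}
All the lattices in (1) are Fra\"iss\'e.
\end{theorem}

\begin{proof}
The last assertion and (1)$\Rightarrow$(2) are contained in Theorem \ref{t:pos}.

(2)$\Rightarrow$(3). Let $c_{00}(X)$ be the lattice of finitely supported sequences in $X$. Consider the lattice norms on it which restrict to the given norm on each coordinate and have all their finite dimensional sublattices in the age $\K$ of $X$. They form a compact set in the pointwise topology. This set is nonempty. Indeed, by (S), any finite number of copies of a member of $\K$ can be placed under disjoint vectors, and we take an ultralimit along an exhausting sequence of sublattices of $X$.

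A copy of $\Aut(X)$ acts continuously on each coordinate, and these actions commute. By (2) and compactness they have a common fixed point. Since orbits are dense in the positive unit sphere of $X$, the fixed norm has the form $N((\|x_i\|)_i)$ for a lattice norm $N$ on $c_{00}$.

By Krivine's theorem, there is $p\in[1,\infty]$ for which disjoint positive vectors $a,b\in(c_{00},N)$ span arbitrarily good copies of $\ell_p^2$. The maps $(x,y)\mapsto(a_ix+b_iy)_i$ then show that $\K$ is closed under $\ell_p$-sums. We have $p\le\kappa<\infty$, and Lemma \ref{l:basic}(2) gives (3).

(3)$\Rightarrow$(1). The age is closed under $\ell_p$-sums. Let $\sigma\le\kappa<\infty$ be the indices from Lemma \ref{l:indices}. If they coincide, $X$ has the age of $L_\sigma$, so $X=L_\sigma(L_\sigma)$.

Otherwise, pass to the $\sigma$-concavification of $X$, which is a Banach lattice because the $\sigma$-convexity constant is one. The power map between the two lattices intertwines their automorphisms and is a uniform homeomorphism on bounded sets. It replaces a profile $f(a)$ by $f(a^{1/\sigma})^\sigma$. So the concavification is order continuous and Fra\"iss\'e, has indices $1$ and $\kappa/\sigma$, and has an age closed under $\ell_{p/\sigma}$-sums.

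By Propositions \ref{p:oc} and \ref{p:split}, it is isometric to $L_{p/\sigma}(Y_s)$ for a pair of exponents satisfying \eqref{range}. Its upper index is finite, so $s<\infty$. Convexifying gives $X=L_p(L_{\sigma s})$, with the same ratio of exponents.
\end{proof}

\begin{remark}
Order continuity cannot be omitted from Theorem \ref{t:main}, since $L_p(\M)$ satisfies (2) and (3) but not (1). Our converses also use the uniformity in the Fra\"iss\'e property, and we do not claim them for lattices that are only AUH.

The natural remaining question is whether every order continuous Fra\"iss\'e lattice is some $L_p(L_q)$. We have not settled it. By Theorem \ref{t:main}, a counterexample $X$ would have an automorphism group that is not extremely amenable, and would contain $X\oplus_pX$ for no $p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} I. Ben Yaacov, \emph{Fra\"iss\'e limits of metric structures}, J. Symb. Log. 80 (2015).

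\bibitem{CRD} M. C\'uth, N. de Rancourt and M. Doucha, \emph{Guarded Fra\"iss\'e Banach spaces}, arXiv:2408.12755.

\bibitem{FLMT} V. Ferenczi, J. L\'opez-Abad, B. Mbombo and S. Todorcevic, \emph{Amalgamation and Ramsey properties of $L_p$ spaces}, Adv. Math. 369 (2020).

\bibitem{GP} T. Giordano and V. Pestov, \emph{Some extremely amenable groups related to operator algebras and ergodic theory}, J. Inst. Math. Jussieu 6 (2007).

\bibitem{HaR} L. de Haan and S. I. Resnick, \emph{Limit theory for multivariate sample extremes}, Z. Wahrsch. Verw. Gebiete 40 (1977).

\bibitem{HR} C. W. Henson and Y. Raynaud, \emph{Quantifier elimination in the theory of $L_p(L_q)$-Banach lattices}, J. Log. Anal. 3 (2011).

\bibitem{Kr} J.-L. Krivine, \emph{Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. 104 (1976).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

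\bibitem{Lu} W. Lusky, \emph{Some consequences of Rudin's paper ``$L_p$-isometries and equimeasurability''}, Indiana Univ. Math. J. 27 (1978).

\bibitem{Ph} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

\bibitem{RF} N. de Rancourt and M. Fakhoury, \emph{Isometric rigidity and Fra\"iss\'e properties of Orlicz sequence spaces}, arXiv:2604.02080.

\bibitem{Ru} W. Rudin, \emph{$L^p$-isometries and equimeasurability}, Indiana Univ. Math. J. 25 (1976).

\bibitem{Sch} A. R. Schep, \emph{Krivine's theorem and the indices of a Banach lattice}, Acta Appl. Math. 27 (1992).

\bibitem{T20} M. A. Tursi, \emph{A separable universal homogeneous Banach lattice}, arXiv:2008.06658.

\bibitem{T23} M. A. Tursi, \emph{Approximate ultrahomogeneity in $L_pL_q$ lattices}, arXiv preprint, September 2023.

\end{thebibliography}

\end{document}
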